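\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}{\bf(\thetheorem)}\ \ }
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\red}{_{\mathrm{red}}}
\newcommand{\sh}{^{\mathrm{sh}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\height}{ht}
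\DeclareMathOperator{\ann}{ann}

\title{Bertini theorems for $F$-nilpotent singularities and for splinters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
{\renewcommand\thefootnote{}%
\footnotetext{\textit{Key Words and Phrases}.
$F$-nilpotent ring, splinter, Bertini theorem, generic smoothness, general translate.
2020 \textit{Mathematics Subject Classification}. Primary 13A35; Secondary 14B05, 14L30.}}

\begin{abstract}
Let $f:X\rightarrow S$ be a morphism of varieties over a field of positive characteristic.
We prove that if $X$ has $F$-nilpotent singularities, then so does the general fiber of $f$.
No separability assumption is needed.
In particular, the second theorem of Bertini for arbitrary linear systems and
Kleiman's theorem on general translates hold for $F$-nilpotent singularities.
We also prove that a very general hyperplane section of a variety with splinter
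singularities has splinter singularities.
\end{abstract}

\section{Introduction}

For the purposes of this introduction, $k$ is an algebraically closed field of
characteristic $p>0$, and schemes are of finite type over $k$.

Take $p=3$, and let $f:\mathbb A^2\rightarrow\mathbb A^1$ be given by $y^2-x^3$.
The source is smooth, but every fiber is a cuspidal cubic.
So generic smoothness fails, and with it the second theorem of Bertini for general
linear systems and Kleiman's theorem on general translates \cite{Kleiman}.
A cusp is not normal, $F$-pure or $F$-injective, so none of these properties
passes to general fibers either.
A cusp is, however, {\em $F$-nilpotent}: the Frobenius map is nilpotent on the
lower local cohomology modules, and on the tight closure of zero in the top one.
We show that this is what always happens.

The Bertini problem for singularities in characteristic $p$ has mostly been
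studied for hyperplane sections.
Cumino, Greco and Manaresi \cite{CGM} gave axioms under which a local property
passes to a general hyperplane section.
Schwede and Zhang \cite{SZ} used this framework to prove the Bertini theorem for
$F$-pure and for strongly $F$-regular singularities, and they disproved it for
$F$-injective singularities.
Bydlon \cite{Bydlon} disproved it for test ideals.
The closest earlier result to ours is that of De Stefani, Polstra and Simpson
\cite{DPS}, who proved it for singularities which are both $F$-rational and $F$-pure.
To our knowledge, the problem has been open for two other standard classes,
$F$-nilpotent singularities and splinters.

$F$-nilpotent singularities were introduced by Blickle and Bondu \cite{BB}.
They have been studied in connection with the Hodge filtration \cite{ST}, \cite{DW},
Frobenius closure \cite{PQ}, and perverse $\mathbb F_p$-sheaves \cite{BBLSZ}.
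Their behavior under flat maps and the openness of the $F$-nilpotent locus are
treated in \cite{KMPS}.
It is known that the property is insensitive to nilpotents and to purely
inseparable extensions.
The difficulty is to pass from the generic fiber to the closed fibers.
The definition involves infinitely many powers of the Frobenius map through tight closure,
and tight closure can jump at infinitely many members of a one-parameter family \cite{BM}.

We get around this by expressing $F$-nilpotence as a single identity.
Let $R$ be a domain which is finite over a polynomial subring $P$, and let
$P_\infty\subset R_\infty$ be the perfections.
We prove that $R$ is $F$-nilpotent if and only if there are finitely many
$a_j,b_j\in R_\infty$ and coordinate functions $\lambda_j:P_\infty\rightarrow P$
such that
\[
r=\sum_j b_j\,\lambda_j(\Tr(a_jr))\qquad\text{for all }r\in R,
\]
see Theorem~\ref{criterion.thm}.
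Such an identity can be spread out and specialized.
The method of spreading out a finite witness is familiar for $F$-pure and strongly
$F$-regular rings \cite{SZ}, \cite{PSZ}, and our use of the trace goes back to the
construction of test elements by Hochster and Huneke \cite{HH}.

Our main result is that the general fiber of any morphism from an $F$-nilpotent scheme
to a variety is $F$-nilpotent (Theorem~\ref{main.thm}).
This settles the Bertini problem for this class, for every linear system without base
points (Corollary~\ref{Bertini.thm}).
It also gives Kleiman's theorem on every homogeneous space, including those with
non-reduced stabilizers (Corollary~\ref{Kleiman.thm}).
It follows that a general fiber of a morphism from an $F$-rational variety is $F$-rational
as soon as it is $F$-injective.
Combined with \cite{SZ}, this recovers the theorem of \cite{DPS}
(Corollary~\ref{F-rational.thm}).

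For splinters our result is less complete.
We prove the Bertini theorem for hyperplanes whose coefficients are algebraically
independent over a field of definition, and hence for very general hyperplanes when $k$ is
uncountable (Theorem~\ref{splinter.thm}).
We do not prove it for a Zariski open set of hyperplanes.
The proof uses \cite{SZ} and Lyu's ascent theorem \cite{Lyu}, which extends work of Datta and
Tucker \cite{DT}.
The $\mathbb Q$-Gorenstein case already follows from \cite{SZ}, since such splinters are
strongly $F$-regular \cite{Singh}.

Section~2 collects preliminaries on perfections and local cohomology.
Section~3 contains the criterion above.
In section~4 we apply it to products and to smooth morphisms.
The main theorem and its corollaries are in section~5, and splinters are treated in section~6.

\section{Preliminaries}

\para\label{perfection.par}
All rings are commutative and contain $\mathbb F_p$.
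The letter $q$ denotes a power $p^e$ of $p$.
For a ring $R$, we write $R^\circ$ for the complement of the union of its minimal primes.
The {\em perfection} $R_\infty$ is the inductive limit of
$R\xrightarrow{F}R\xrightarrow{F}\cdots$, where $F$ is the Frobenius map, and $R^{1/q}$ is the
$e$th term of this system.
The canonical map $\iota:R\rightarrow R_\infty$ is a homeomorphism on spectra, and its
kernel is the nilradical.

Perfection commutes with localization, so it is defined for schemes.
It commutes with tensor products:
$(B\otimes_AC)_\infty=B_\infty\otimes_{A_\infty}C_\infty$.
If $A'$ is a filtered inductive limit of \'etale $A$-algebras, then
$(B\otimes_AA')_\infty=B_\infty\otimes_AA'$ for every $A$-algebra $B$.

\para\label{definition.par}
Let $(R,\fm)$ be a noetherian local ring of dimension $d$.
The Frobenius map acts on $H^i_\fm(R)$, and $H^i_\fm(R_\infty)$ is the inductive limit of
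$H^i_\fm(R)$ under this action.
An element $\eta$ is {\em nilpotent} if $F^e(\eta)=0$ for some $e$, that is, if
$\iota_*\eta=0$.
By the theorem of Hartshorne--Speiser and Lyubeznik \cite[Proposition~4.4]{Lyubeznik},
one power $F^{e_0}$ kills all nilpotent elements of $H^i_\fm(R)$.

The tight closure of zero in $H^d_\fm(R)$ is
\[
0^*=\{\eta\mid \text{there is $c\in R^\circ$ with $cF^e(\eta)=0$ for all $e\gg0$}\}.
\]
We say that $R$ is {\em $F$-nilpotent} if all elements of $H^i_\fm(R)$ for $i<d$, and all
elements of $0^*$, are nilpotent.
A noetherian scheme or ring is called $F$-nilpotent if all its local rings are.

We call $\xi\in H^d_\fm(R_\infty)$ {\em negligible} if there is $c\in(R_\infty)^\circ$ such
that $c^{1/q}\xi=0$ for all $q$.
It is enough to check this for large $q$.

\medskip
The next three statements are known, see \cite{PQ}, \cite{KMPS}, \cite{BBLSZ} and \cite{DMP}.
We include the short proofs.

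\begin{lemma}\label{negligible.thm}
The local ring $R$ is $F$-nilpotent if and only if $H^i_\fm(R_\infty)=0$ for $i<d$ and
$H^d_\fm(R_\infty)$ has no non-zero negligible element.
\end{lemma}

\begin{proof}
The assertion for $i<d$ is clear.
For $c\in R$ and $\eta\in H^d_\fm(R)$, the element $c^{1/q}\iota_*\eta$ is represented by
$cF^e(\eta)$ in the $e$th term of the inductive system.
So $\iota_*\eta$ is negligible if $\eta\in0^*$.
This proves the `if' part.

Let $R$ be $F$-nilpotent, and let $\xi$ be negligible with respect to $c$.
The Frobenius map is bijective on $H^d_\fm(R_\infty)$ and preserves negligible elements.
So we may assume that $\xi=\iota_*\eta$.
Replacing $c$ by a power, we may assume that it comes from $R^\circ$.
Then $cF^e(\eta)$ is nilpotent for every $e$, and hence
$c^{p^{e_0}}F^{e+e_0}(\eta)=0$ for every $e$.
Thus $\eta\in0^*$, and $\xi=0$.
\end{proof}

\begin{corollary}\label{same-perfection.thm}
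If two noetherian schemes have isomorphic perfections and one of them is $F$-nilpotent,
then so is the other.
\qed
\end{corollary}

\begin{lemma}\label{disjoint.thm}
The irreducible components of an $F$-nilpotent scheme $X$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $Z_1$ be a component and $Z_2$ the union of the others.
Suppose that they meet, and let $(R,\fm,\kappa)$ be the local ring of $X\red$ at a generic
point of $Z_1\cap Z_2$.
Let $I$ and $J$ be the radical ideals of $Z_1$ and $Z_2$ in $R$.
Then $I\cap J=0$ and $I+J$ is $\fm$-primary, so that
\[
0\rightarrow R_\infty\rightarrow(R/I)_\infty\times(R/J)_\infty\rightarrow\kappa_\infty
\rightarrow0
\]
is exact.
The rings $R/I$ and $R/J$ are reduced of positive dimension, so $H^0_\fm$ of the middle term
vanishes.
Hence $\kappa_\infty$ embeds in $H^1_\fm(R_\infty)$.
If $\dim R\geq2$, this contradicts Lemma~\ref{negligible.thm}.
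If $\dim R=1$, the image consists of negligible elements, which is again a contradiction.
\end{proof}

\begin{lemma}\label{regular.thm}
Let $(P,\fp)$ be a regular local ring of dimension $h$.
Then $H^i_\fp(P_\infty)=0$ for $i<h$.
If $\xi\in H^h_\fp(P_\infty)$, $0\neq c\in P$, and $c^{1/q}\xi=0$ for all $q$, then $\xi=0$.
\end{lemma}

\begin{proof}
By Kunz's theorem, $P_\infty$ is faithfully flat over each $P^{1/q}$.
The first assertion follows.
Suppose that $\xi\neq0$, and let it come from $\xi_0\in H^h_\fp(P^{1/q_0})$.
By flatness, $\ann\xi=(\ann\xi_0)P_\infty\subset\fp^{1/q_0}P_\infty$.
Taking $q$th powers, we get $c\in\fp^{[q/q_0]}P_\infty\cap P=\fp^{[q/q_0]}$ for all $q\geq q_0$.
So $c=0$, a contradiction.
\end{proof}

\begin{lemma}\label{flat.thm}
Let $P$ be a regular ring of finite dimension, and $M$ a $P$-module.
If $H^i_\fp(M_\fp)=0$ for all primes $\fp$ and all $i<\height\fp$, then $M$ is flat.
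\end{lemma}

\begin{proof}
Let $h=\height\fp$.
The assumption gives $\Ext^i_{P_\fp}(\kappa(\fp),M_\fp)=0$ for $i<h$.
By the self-duality of the Koszul complex, $\Tor_j^P(\kappa(\fp),M)=0$ for $j>0$.

We show that $\Tor_j^P(-,M)=0$ for $j>0$, by descending induction on $j$.
If $\Tor_{j+1}^P(-,M)=0$, then each $x\notin\fp$ acts injectively on $\Tor_j^P(P/\fp,M)$.
So this module embeds in its localization $\Tor_j^P(\kappa(\fp),M)=0$.
As $\fp$ is arbitrary, $\Tor_j^P(-,M)=0$.
\end{proof}

\para\label{sum.par}
Let $P$ be noetherian, $R$ a finite $P$-algebra, and $\fp$ a prime ideal of $P$.
For every $R$-module $M$ there is a natural decomposition
\[
H^i_\fp(M_\fp)=\bigoplus_{\fq}H^i_\fq(M_\fq),
\]
where $\fq$ runs through the primes of $R$ lying over $\fp$.
If $P$ is a normal domain and every minimal prime of $R$ lies over $0$, then
$\dim R_\fq=\height\fp$ for each such $\fq$, by the going-down theorem.

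\section{$F$-nilpotent rings and Noether normalizations}

\begin{definition}
Let $P$ be a ring, and $R$ a finite $P$-algebra.
A {\em frame} of $R$ over $P$ is a pair of maps
\[
R_\infty\xrightarrow{\ \alpha\ }P_\infty^{\,n}\xrightarrow{\ \gamma\ }R_\infty
\]
such that $\alpha$ is $P_\infty$-linear, $\gamma$ is $P$-linear, and
$\gamma\alpha\iota=\iota$.
\end{definition}

Note that $\gamma$ need not be $P_\infty$-linear, and that $\gamma\alpha$ is required to be
the identity only on the image of $R$.

\begin{proposition}\label{frame.thm}
Let $P$ be a regular domain, and $R$ a finite $P$-algebra.
If $R$ has a frame over $P$, then $R$ is $F$-nilpotent.
\end{proposition}

\begin{proof}
The map $\alpha$ embeds $R\red=\iota(R)$ in $P_\infty^{\,n}$.
So $R\red$ is a torsion-free $P$-module, and every minimal prime of $R$ lies over $0$.

Let $\fq$ be a prime of $R$ lying over $\fp$, and set $h=\height\fp=\dim R_\fq$.
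Localizing the frame, we may assume that $(P,\fp)$ is local.
Let $\eta\in H^i_\fq(R_\fq)$, which is a direct summand of $H^i_\fp(R)$ by (\ref{sum.par}).
Set $\xi=\alpha_*\iota_*\eta\in H^i_\fp(P_\infty)^n$.
Since $\iota_*\eta=\gamma_*\xi$, it suffices to show that $\xi=0$ when $i<h$, and when $i=h$
and $\eta\in0^*$.

The first case follows from Lemma~\ref{regular.thm}.
In the second case, there is $c'\in(R_\fq)^\circ$ with $(c')^{1/q}\iota_*\eta=0$ for all $q$.
The ring $(R_\fq)\red\otimes_P\Frac P$ is artinian, and $c'$ is a nonzerodivisor on it, hence
a unit.
So some non-zero $c\in P$ is a multiple of $c'$ in $(R_\fq)\red$.
Then $c^{1/q}\iota_*\eta=0$ for all $q$.
As $\alpha$ is $P_\infty$-linear, $c^{1/q}\xi=0$ for all $q$.
By Lemma~\ref{regular.thm}, $\xi=0$.
\end{proof}

\para\label{trace.par}
Let $A$ be a perfect integrally closed domain, and $P=A[x_1,\ldots,x_d]$.
Then $P_\infty$ is integrally closed.
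It is a free $P$-module on the monomials $x^\mu$, where
$\mu\in(\mathbb Z[1/p]\cap[0,1))^d$.
We denote the corresponding coordinate functions by $\lambda_\mu:P_\infty\rightarrow P$.

Let $R$ be a domain which contains $P$ and is finite over $P$.
The field $\Frac R_\infty$ is the compositum of $\Frac R$ and the perfect field
$\Frac P_\infty$.
So it is a finite separable extension of $\Frac P_\infty$.
Since $P_\infty$ is integrally closed, the trace of this extension restricts to a
$P_\infty$-linear map
\[
\Tr:R_\infty\rightarrow P_\infty.
\]
It commutes with the Frobenius map.

Suppose that $a_1,\ldots,a_n,b_1,\ldots,b_n\in R_\infty$ and $\mu_1,\ldots,\mu_n$ satisfy
\begin{equation}\label{identity.eq}
r=\sum_{j=1}^n b_j\,\lambda_{\mu_j}(\Tr(a_jr))\qquad\text{for all }r\in R.
\end{equation}
Then the maps $\alpha(y)=(\Tr(a_jy))_j$ and
$\gamma((y_j)_j)=\sum_jb_j\lambda_{\mu_j}(y_j)$ form a frame of $R$ over $P$.

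\begin{lemma}\label{almost.thm}
In the situation of {\rm(\ref{trace.par})}, there are a non-zero $c\in P$ and finitely many
$s_i,t_i\in R_\infty$ such that
\[
c^{1/q}y=\sum_i s_i^{1/q}\Tr(t_i^{1/q}y)\qquad\text{for all $y\in R_\infty$ and all $q$}.
\]
\end{lemma}

\begin{proof}
We have $\Frac R_\infty=R_\infty\otimes_P\Frac P$.
Choose a basis $(s_i)$ of this field over $\Frac P_\infty$ with $s_i\in R_\infty$.
Let $(s_i^*)$ be the dual basis for the trace form, and choose $c\neq0$ in $P$ such that all
$t_i=cs_i^*$ lie in $R_\infty$.
This gives the formula for $q=1$.
Apply it to $y^q$ and take $q$th roots.
\end{proof}

\begin{theorem}\label{criterion.thm}
Let $K$ be a perfect field, $P=K[x_1,\ldots,x_d]$, and $R$ a domain which contains $P$ and is
finite over $P$.
Then the following are equivalent.
\begin{description}
\item[(i)] $R$ is $F$-nilpotent.
\item[(ii)] There is an identity of the form {\rm(\ref{identity.eq})}.
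\item[(iii)] $R$ has a frame over $P$.
\end{description}
\end{theorem}

\begin{proof}
We have seen {\bf (ii)$\Rightarrow$(iii)} in (\ref{trace.par}), and
{\bf (iii)$\Rightarrow$(i)} is Proposition~\ref{frame.thm}.
We prove {\bf (i)$\Rightarrow$(ii)}.

Set $\omega=\Hom_P(R,P)$.
Let $T\subset\omega$ be the set of finite sums of maps of the form
\[
r\mapsto\lambda_\mu(\Tr(ar)),\qquad a\in R_\infty.
\]
It is a $P$-submodule.
Let $\sigma_q$ be the image of the restriction map $\Hom_P(R^{1/q},P)\rightarrow\omega$.
The submodules $\sigma_q$ decrease as $q$ increases.
We claim that $\sigma_q\subset T$ for $q\gg0$.

Let $\fp$ be a maximal ideal of $P$, and let $E=H^d_\fp(P)$ be the injective hull of $P/\fp$.
Then $H^d_\fp(M)=M\otimes_PE$ for every $P$-module $M$.
The pairing $\omega\times H^d_\fp(R)\rightarrow E$ identifies the $\fp$-adic completion of
$\omega$ with the Matlis dual of $H^d_\fp(R)$.
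For a submodule $N$ of $\omega$, let $N^\perp\subset H^d_\fp(R)$ be its annihilator under this
pairing.

Take $\eta\in T^\perp$.
For each $a\in R_\infty$, the map $y\mapsto\Tr(ay)$ sends $\iota_*\eta$ to an element of
\[
H^d_\fp(P_\infty)=\bigoplus_\mu Ex^\mu
\]
all of whose coordinates vanish.
So it sends $\iota_*\eta$ to zero.
By Lemma~\ref{almost.thm}, $c^{1/q}\iota_*\eta=0$ for all $q$.
Thus each component of $\iota_*\eta$ in the decomposition (\ref{sum.par}) is negligible.
By {\bf (i)} and Lemma~\ref{negligible.thm}, $\iota_*\eta=0$.
By (\ref{definition.par}), there is $q$, depending on $\fp$ but not on $\eta$, such that $\eta$
maps to zero in $H^d_\fp(R^{1/q})$.
Hence $T^\perp\subset\sigma_q^\perp$.
By Matlis duality, $(\sigma_q)_\fp\subset T_\fp$.

So the supports of the finite modules $(\sigma_q+T)/T$ form a decreasing sequence of closed
subsets of $\Spec P$ with no closed point in common.
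They are therefore eventually empty, and the claim is proved.

Fix $q$ with $\sigma_q\subset T$.
By {\bf (i)}, (\ref{sum.par}) and Lemma~\ref{negligible.thm}, the $P$-module $R_\infty$
satisfies the assumption of Lemma~\ref{flat.thm}.
So it is flat.
The $P$-module $R^{1/q}$ is finitely presented, and hence the inclusion
$R^{1/q}\hookrightarrow R_\infty$ factors through a finite free $P$-module.
That is, there are finitely many $b_l\in R_\infty$ and $v_l\in\Hom_P(R^{1/q},P)$ such that
$y=\sum_lb_lv_l(y)$ for all $y\in R^{1/q}$.
The restriction of each $v_l$ to $R$ lies in $\sigma_q\subset T$.
Expanding these restrictions, we obtain (\ref{identity.eq}).
\end{proof}

\section{Products and smooth morphisms}

In this section, $K$ is a perfect field, and schemes are of finite type over $K$.

\para\label{local.par}
Let $X$ be $F$-nilpotent.
By Corollary~\ref{same-perfection.thm} and Lemma~\ref{disjoint.thm}, $X\red$ is covered by
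spectra of $F$-nilpotent domains.
By Theorem~\ref{criterion.thm}, each of these domains has a frame over any of its Noether
normalizations.

\begin{proposition}\label{product.thm}
If $X$ and $X'$ are $F$-nilpotent, then so is $X\times_KX'$.
\end{proposition}

\begin{proof}
By (\ref{local.par}) and Corollary~\ref{same-perfection.thm}, we may assume that $X=\Spec R$ and
$X'=\Spec R'$, where $R$ and $R'$ have frames $(\alpha,\gamma)$ and $(\alpha',\gamma')$ over
polynomial rings $P$ and $P'$.
We have $(R\otimes_KR')_\infty=R_\infty\otimes_KR'_\infty$, and similarly for $P\otimes_KP'$.
So $(\alpha\otimes\alpha',\gamma\otimes\gamma')$ is a frame of $R\otimes_KR'$ over
$P\otimes_KP'$.
Now apply Proposition~\ref{frame.thm}.
\end{proof}

Ascent along flat maps is studied in general in \cite{KMPS}.
We need only the following case.

\begin{lemma}\label{smooth.thm}
Let $X'\rightarrow X$ be smooth.
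If $X$ is $F$-nilpotent, then so is $X'$.
\end{lemma}

\begin{proof}
An affine space is $F$-nilpotent, since the identity maps form a frame.
By Proposition~\ref{product.thm}, we may assume that $X'\rightarrow X$ is \'etale.
By (\ref{local.par}), we may assume that $X=\Spec R$, where $R$ has a frame over a polynomial
ring $P$.

Let $(O,\fm)$ be a local ring of $X'$, lying over $\fq\in\Spec R$ and $\fp\in\Spec P$.
Let $P'$ be the strict henselization of $P_\fp$, which is a regular local ring.
By (\ref{perfection.par}), tensoring the frame with $P'$ gives a frame of $R\otimes_PP'$ over
$P'$.
The ring $O\sh\cong(R_\fq)\sh$ is a direct factor of $R\otimes_PP'$ \cite[(18.8.10)]{EGA}.
So $O\sh$ is $F$-nilpotent by Proposition~\ref{frame.thm}.

The map $O\rightarrow O\sh$ is faithfully flat, and $\fm$ generates the maximal ideal of $O\sh$.
Hence
\[
H^i_\fm(O_\infty)\rightarrow H^i_\fm(O_\infty)\otimes_OO\sh=H^i_\fm((O\sh)_\infty)
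\]
is injective, and in top degree it preserves negligible elements.
By Lemma~\ref{negligible.thm}, $O$ is $F$-nilpotent.
\end{proof}

\section{Bertini type theorem for $F$-nilpotent schemes}

\begin{theorem}\label{main.thm}
Let $f:X\rightarrow S$ be a morphism of schemes of finite type over a field of characteristic
$p$, with $S$ integral.
Assume that the generic fiber of $f$ is $F$-nilpotent.
This holds, for example, if $X$ is $F$-nilpotent.
Then there is a dense open subset $U$ of $S$ such that $X\times_S\Spec\kappa$ is $F$-nilpotent
for every field $\kappa$ and every morphism $\Spec\kappa\rightarrow U$.
\end{theorem}

\begin{proof}
The local rings of the generic fiber are local rings of $X$.
This explains the example.

We are free to shrink $S$.
So we may assume that $S=\Spec A_0$ is affine and normal, and that every irreducible component of
$X$ dominates $S$.
By Lemma~\ref{disjoint.thm}, the intersection of two distinct components does not meet the
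generic fiber.
Its image in $S$ is constructible, and hence is not dense.
So we may assume that the components of $X$ are disjoint.
The assertion is local on $X$, and by Corollary~\ref{same-perfection.thm} we may replace $X$ by
$X\red$.
Thus we may assume that $X=\Spec B_0$, where $B_0$ is a domain containing $A_0$.
Shrinking $S$ again, we may assume that $B_0$ is finite over a polynomial subring
$A_0[x_1,\ldots,x_d]$.

Set $A=(A_0)_\infty$, $K_0=\Frac A_0$, and $K=\Frac A=A\otimes_{A_0}K_0$.
Let $P=A[x_1,\ldots,x_d]$, and let $B$ be the subring of $(B_0)_\infty$ generated by $A$ and
$B_0$.
Then $B$ is finite over $P$, and $B_\infty=(B_0)_\infty$.
The domain $R=B\otimes_AK$ is finite over $K[x_1,\ldots,x_d]$, and
\[
R_\infty=B_\infty\otimes_{A_0}K_0=(B_0\otimes_{A_0}K_0)_\infty.
\]
By the assumption and Corollary~\ref{same-perfection.thm}, $R$ is $F$-nilpotent.
Since $K$ is perfect, Theorem~\ref{criterion.thm} gives an identity (\ref{identity.eq}) for $R$.

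Inverting one more element of $A_0$, we may assume that the finitely many elements $a_j$ and
$b_j$ in this identity lie in $B_\infty$.
The ring $A$ is a perfect integrally closed domain, so (\ref{trace.par}) applies to $P\subset B$.
The maps $\Tr$ and $\lambda_\mu$ for $P\subset B$ are the restrictions of those for
$K[x_1,\ldots,x_d]\subset R$.
Hence (\ref{identity.eq}) holds for $B$, and $B$ has a frame $(\alpha,\gamma)$ over $P$.
Both $\alpha$ and $\gamma$ are $A$-linear.

We show that $U=S$ now has the required property.
Let $A_0\rightarrow\kappa$ be a homomorphism to a field.
Replacing $\kappa$ by $\kappa_\infty$ does not change the perfection of the fiber.
So we may assume that $\kappa$ is perfect, and then the homomorphism extends to $A$.
By (\ref{perfection.par}),
\[
P_\infty\otimes_A\kappa=\kappa[x_1,\ldots,x_d]_\infty,\qquad
B_\infty\otimes_A\kappa=(B\otimes_A\kappa)_\infty=(B_0\otimes_{A_0}\kappa)_\infty.
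\]
So $(\alpha\otimes1,\gamma\otimes1)$ is a frame of $B\otimes_A\kappa$ over
$\kappa[x_1,\ldots,x_d]$.
By Proposition~\ref{frame.thm}, $B\otimes_A\kappa$ is $F$-nilpotent.
By Corollary~\ref{same-perfection.thm}, so is $B_0\otimes_{A_0}\kappa$.
\end{proof}

In the rest of this section, $k$ is an algebraically closed field of characteristic $p$, and
schemes are of finite type over $k$.

\begin{corollary}\label{Bertini.thm}
Let $X$ be $F$-nilpotent, and $\varphi:X\rightarrow\mathbb P^n$ any morphism.
Then $\varphi^{-1}(H)$ is $F$-nilpotent for a general hyperplane $H$.
\end{corollary}

\begin{proof}
The incidence scheme $Y=\{(x,H)\mid\varphi(x)\in H\}$ is a $\mathbb P^{n-1}$-bundle over $X$.
It is $F$-nilpotent by Lemma~\ref{smooth.thm}.
Apply the theorem to the projection from $Y$ to the dual projective space.
\end{proof}

\begin{corollary}\label{Kleiman.thm}
Let $G$ be a connected smooth algebraic group, $H$ a closed subgroup scheme, and $V=G/H$.
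Let $Y\rightarrow V$ and $Z\rightarrow V$ be morphisms from $F$-nilpotent schemes.
Then $gY\times_VZ$ is $F$-nilpotent for general $g\in G(k)$.
\end{corollary}

Here $gY$ is $Y$, mapped to $V$ by the given morphism followed by $g$.

\begin{proof}
The morphism $V'=G/H\red\rightarrow V$ is a $G$-equivariant finite purely inseparable morphism of
smooth varieties.
So it induces an isomorphism of perfections.
Replacing $V$, $Y$ and $Z$ by $V'$, $Y\times_VV'$ and $Z\times_VV'$ does not change the
perfection of any scheme in the statement.
So we may assume that $H$ is smooth.

The morphism $G\times V\rightarrow V\times V$ given by $(g,v)\mapsto(v,gv)$ is then smooth, since
its fibers over the first factor are the orbit maps.
Hence
\[
\Gamma=(G\times V)\times_{V\times V}(Y\times Z)
\]
is smooth over $Y\times Z$.
By Proposition~\ref{product.thm} and Lemma~\ref{smooth.thm}, $\Gamma$ is $F$-nilpotent.
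The fiber of $\Gamma\rightarrow G$ over $g$ is $gY\times_VZ$, and the theorem applies.
\end{proof}

\para
A local ring of a $k$-scheme is $F$-injective if $F$ is injective on all its local cohomology
modules.
It is $F$-rational if and only if it is Cohen--Macaulay and $0^*=0$ \cite{Smith}.
So it is $F$-rational if and only if it is $F$-injective and $F$-nilpotent, as noted in \cite{ST}.

\begin{corollary}\label{F-rational.thm}
Let $X$ be an $F$-rational variety.
\begin{description}
\item[(i)] If $X\rightarrow S$ is a morphism to a variety, then the $F$-rational locus of a
general fiber is equal to its $F$-injective locus.
The same is true of $\varphi^{-1}(H)$ in Corollary~{\rm\ref{Bertini.thm}}.
\item[(ii)] {\rm(\cite{DPS})} If $X\subset\mathbb P^n$ is also $F$-pure, then a general
hyperplane section of $X$ is $F$-rational and $F$-pure.
\end{description}
\end{corollary}

\begin{proof}
{\bf (i)} follows from the theorem and Corollary~\ref{Bertini.thm}.
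In {\bf (ii)}, a general hyperplane section is $F$-pure by \cite{SZ}, and hence is $F$-injective.
So {\bf (i)} applies.
\end{proof}

\begin{example}
Let $Z$ be a smooth projective variety of positive dimension, $L$ an ample line bundle on $Z$,
and $C=\bigoplus_{m\geq0}H^0(Z,L^m)$, with irrelevant ideal $\fm$.
Assume that the Frobenius map is not nilpotent on $H^i(Z,\cO_Z)$ for some $i>0$.
For instance, $Z$ may be an ordinary elliptic curve.
The space $H^i(Z,\cO_Z)$ is the degree zero part of $H^{i+1}_\fm(C)$.
It is stable under $F$, and is killed by a power of $\fm$.
So no local ring whose completion is that of $C_\fm$ is $F$-nilpotent.
By Theorem~\ref{main.thm}, the vertex of such a cone never occurs, even formally, on the general
fiber of a morphism from a smooth variety.
\end{example}

\section{Bertini type theorem for splinters}

\para\label{splinter.par}
A noetherian ring $R$ is a {\em splinter} if every finite homomorphism $R\rightarrow C$ which is
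surjective on spectra splits as a map of $R$-modules.
Splinters are normal, and a ring is a splinter if and only if all its local rings are \cite{DT}.
We say that a scheme has {\em splinter singularities} if all its local rings are splinters.
A ring is {\em $F$-pure} if its Frobenius map is pure.
A splinter of finite type over a perfect field is $F$-pure, since its Frobenius map is finite.
$F$-purity descends along faithfully flat maps.

We use the following two results.
\begin{description}
\item[(a)] (Lyu \cite{Lyu}) If $R\rightarrow R'$ is a regular homomorphism of noetherian rings of
characteristic $p$, and $R$ is a splinter, then $R'$ is a splinter.
\item[(b)] (Schwede--Zhang \cite{SZ}) A general hyperplane section of an $F$-pure quasi-projective
variety over an algebraically closed field is $F$-pure.
\end{description}

The next lemma is well known.

\begin{lemma}\label{pure.thm}
Let $R\rightarrow R'$ be a pure homomorphism of noetherian rings.
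If $R'$ is a splinter, then so is $R$.
\end{lemma}

\begin{proof}
Let $R\rightarrow C$ be finite and surjective on spectra.
Then $R'\rightarrow R'\otimes_RC$ splits.
So $R\rightarrow R'\otimes_RC$ is pure, and hence so is $R\rightarrow C$.
A pure map with finitely presented cokernel splits.
\end{proof}

\begin{proposition}\label{geometric.thm}
Let $K$ be a field with algebraic closure $\bar K$, and let $B$ be a splinter of finite type over
$K$.
Then $B\otimes_K\bar K$ is a splinter if and only if it is $F$-pure.
\end{proposition}

\begin{proof}
The `only if' part was noted in (\ref{splinter.par}).
Assume that $B\otimes_K\bar K$ is $F$-pure.
Then $B_q=B\otimes_KK^{1/q}$ is $F$-pure for every $q$.
The pure map $F^e:B_q\rightarrow B_q$ takes its values in the subring $B$.
So the homomorphism $B_q\rightarrow B$ given by $y\mapsto y^q$ is pure.
By Lemma~\ref{pure.thm}, $B_q$ is a splinter.

A finite $B\otimes_KK_\infty$-algebra which is surjective on spectra is the base change of such an
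algebra over $B_q$, for some $q$.
So $B\otimes_KK_\infty$ is a splinter.
The extension $\bar K/K_\infty$ is separable, and {\bf (a)} completes the proof.
\end{proof}

\begin{theorem}\label{splinter.thm}
Let $k_0\subset k$ be algebraically closed fields of characteristic $p$.
Let $X_0$ be a subscheme of $\mathbb P^n_{k_0}$ such that $X=X_0\otimes_{k_0}k$ has splinter
singularities.
If $t_1,\ldots,t_n\in k$ are algebraically independent over $k_0$, then the section of $X$ by the
hyperplane $z_0+t_1z_1+\cdots+t_nz_n=0$ has splinter singularities.

In particular, over an uncountable algebraically closed field, a very general hyperplane section
of a quasi-projective variety with splinter singularities has splinter singularities.
\end{theorem}

\begin{proof}
By Lemma~\ref{pure.thm}, $X_0$ has splinter singularities.
Let $S$ be the dual projective space over $k_0$, $K$ its function field, and
$Y\subset X_0\times S$ the incidence scheme.
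Since $Y$ is smooth over $X_0$, it has splinter singularities by {\bf (a)}.
Hence so does the generic fiber $Y_K$ of $Y\rightarrow S$.

We show that $Y_{\bar K}$ is $F$-pure.
Let $k'$ be an algebraically closed field of infinite transcendence degree over $k_0$.
By {\bf (a)}, $X_0\otimes_{k_0}k'$ has splinter singularities.
So it is a disjoint union of $F$-pure varieties.
By {\bf (b)}, its section by any hyperplane in some dense open subset of $S\otimes_{k_0}k'$ is
$F$-pure.
This open subset contains a $k'$-point which lies over the generic point of $S$.
The corresponding section is $Y_{\bar K}\otimes_{\bar K}k'$ for some embedding
$\bar K\rightarrow k'$.
So $Y_{\bar K}$ is $F$-pure.

By Proposition~\ref{geometric.thm}, $Y_{\bar K}$ has splinter singularities.
The hyperplane in the statement is a $k$-point of $S$ lying over the generic point.
So the section in question is $Y_{\bar K}\otimes_{\bar K}k$ for some embedding
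$\bar K\rightarrow k$, and it has splinter singularities by {\bf (a)}.

For the last assertion, take a countable algebraically closed field of definition $k_0$.
The hyperplanes which do not lie over the generic point of $S$ are contained in a countable union
of proper closed subsets.
\end{proof}

\begin{remark}
We have no analogue of Theorem~\ref{criterion.thm} for splinters, that is, no finite set of data
which accounts for all finite covers at once.
For this reason our argument does not give a Zariski open set of hyperplanes in
Theorem~\ref{splinter.thm}, and it says nothing about hyperplanes defined over
$\overline{\mathbb F}_p$.
\end{remark}

\end{document}
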